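# Real-time stability of the false vacuum in the 2PI approximation at next-to-leading order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a relativistic scalar field that starts in the metastable minimum of a tilted double well. It evolves with the two-particle irreducible (2PI) effective action at next-to-leading order (NLO) of the large-$N$ expansion, evaluated at $N=1$. Batini, Chatrchyan and Berges observed numerically that the classical-statistical limit of this evolution has a threshold for the transition, and that quantum corrections produce transitions beyond it. We prove, on any finite lattice, that both evolutions have a threshold and that it holds for all times. If the energy density above the false vacuum is less than $0.1127$ times the barrier height, the field never leaves the false well. This constant cannot be raised above one. For vacuum and thermal states, an explicit bound on the initial variance suffices at every temperature, volume and lattice spacing. The NLO decay rate is therefore exactly zero at weak coupling. The cause is a universal bound, $\sqrt6$, on the skewness of the field. We derive this bound, and the existence of solutions for all times, from a quantum model with random couplings.

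## I. Introduction

Metastable states of quantum fields occur in the early universe and can be prepared in laboratory experiments. Their lifetime is conventionally obtained from a Euclidean saddle point, the bounce, which gives a small but positive rate of bubble nucleation [1,2].

Real-time methods follow the transition itself. Classical-statistical simulations are the best developed of these, and the real-time theory of thermal nucleation has advanced considerably [3]. For vacuum initial conditions, their relation to quantum tunneling is still debated [4–9]. This makes approximations that retain the quantum dynamics attractive.

Batini, Chatrchyan and Berges [10] applied such an approximation, the 2PI $1/N$ expansion at NLO [11,12], to false vacuum decay. They found initial conditions for which the quantum evolution makes a transition while its classical-statistical limit does not. Since the simulations cover a finite time, they left open whether the classical threshold is permanent. They also reported, without explanation, that the NLO transition time diverges at an occupancy where the full classical-statistical theory still decays. It has remained unknown whether the quantum NLO equations contain the slow decay described by the bounce.

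This work settles these questions at low energy density. Our main results are Theorems 2 and 3, which prove stability for all times under explicit conditions. They cover the quantum evolution and its classical-statistical limit, at every tilt for which the false vacuum exists. Transitions seen at NLO are thus threshold phenomena and do not persist at weak coupling.

The closest earlier evidence is numerical. The homogeneous NLO equations were found to miss topological defects [13], which inhomogeneous mean fields restore [14]. Our method builds on Kraichnan's idea of realizing a closure as a model with random couplings [15]. Bouchaud, Cugliandolo, Kurchan and Mézard [16] did this for the classical Langevin version of the present resummation without a mean field, and noted that the energy of their model is positive. We construct a quantum realization with a mean field and extract from it a bound on the third cumulant. Positivity alone does not confine the field, but this bound does.

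Section II sets up the initial-value problem. Section III derives the bounds on the correlation functions, and Sec. IV turns them into thresholds. In Sec. V we compare with the Euclidean rate and with Ref. [10], and Sec. VI concludes. The appendices contain the remaining steps of the proofs.

## II. The initial-value problem

### A. Potential and initial conditions

We use a periodic cubic lattice with spacing $a$ and finite volume $V_3$. We write $\int_{\mathbf x}=a^3\sum_{\mathbf x}$ and $\int_{\mathbf p}=V_3^{-1}\sum_{\mathbf p}$, and denote the eigenvalues of $-\nabla^2$ by $\hat p^2$. With lengths in units of $1/m$ and the field in units of $m/\sqrt\lambda$, the potential of Ref. [10] is

$$
V(\varphi)=-\tfrac12\varphi^2+\tfrac1{24}\varphi^4+h\varphi ,\qquad 0\le h<\tfrac{2\sqrt2}{3}. \tag{1}
$$

Its stationary points are the true vacuum $\varphi_-<0$, the barrier top $\varphi_b\ge0$ and the false vacuum $\varphi_+\le\sqrt6$. We define

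$$
\Delta V=V(\varphi_b)-V(\varphi_+),\qquad w=\varphi_+-\varphi_b,\qquad m_+^2=V''(\varphi_+)=\tfrac12\varphi_+^2-1 .
$$

In these units the coupling enters the dynamics only through the commutator $[\varphi(\mathbf x),\dot\varphi(\mathbf y)]=i\hbar\,\delta_{\mathbf{xy}}/a^3$, with $\hbar=\lambda$. Setting $\hbar=0$ in the evolution equations gives the classical-statistical approximation. We treat all $\hbar\ge0$ together.

The initial state is homogeneous and Gaussian. The mean field has $\phi(0)=\phi_0$ and $\dot\phi(0)=0$. At $t=t'=0$ the statistical propagator satisfies

$$
F(t,t',\mathbf p)=\frac{\nu_{\mathbf p}}{\omega_{\mathbf p}},\qquad \partial_tF=0,\qquad \partial_t\partial_{t'}F=\nu_{\mathbf p}\omega_{\mathbf p}. \tag{2}
$$

Here $\omega_{\mathbf p}^2=\hat p^2+m_0^2$ with $m_0>0$, and $\nu_{\mathbf p}=\nu_{-\mathbf p}\ge\hbar/2$. Occupation numbers $f_{\mathbf p}$ correspond to $\nu_{\mathbf p}=\lambda(f_{\mathbf p}+\frac12)$. The initial variance is $F_0=\int_{\mathbf p}\nu_{\mathbf p}/\omega_{\mathbf p}$. We call the data *thermal* if, for some $T\ge0$,

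$$
\nu_{\mathbf p}=\frac\hbar2\coth\frac{\hbar\omega_{\mathbf p}}{2T}. \tag{3}
$$

This includes the vacuum at $T=0$ and the classical distribution $T/\omega_{\mathbf p}$ at $\hbar=0$.

### B. Evolution equations

Kernels on the closed time path $\mathcal C$ are decomposed as $A=A^F-\frac{i\hbar}2A^\rho\,\mathrm{sgn}_{\mathcal C}(x^0-y^0)$, where $A^\rho$ vanishes at equal times. The propagator $G$ has components $F$ and $\rho$. We need the pointwise product $AB$ and the convolution $A\circ B=-\frac i\hbar\int_{z,\mathcal C}A(x,z)B(z,y)$, whose unit is $\mathbb 1=i\hbar\,\delta_{\mathcal C}$. Their components are

$$
\begin{aligned}
(AB)^F&=A^FB^F-\tfrac{\hbar^2}4A^\rho B^\rho, & (AB)^\rho&=A^FB^\rho+A^\rho B^F,\\
(A\circ B)^F&=-\int_0^{x^0}\!dz\,A^\rho B^F+\int_0^{y^0}\!dz\,A^FB^\rho, & (A\circ B)^\rho&=-\int_{y^0}^{x^0}\!dz\,A^\rho B^\rho ,
\end{aligned}\tag{4}
$$

where $dz$ includes the spatial sum. These formulas also apply at $\hbar=0$. We abbreviate $A^F(x,x)$ at $x^0=t$ by $A(t)$.

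The NLO equations for one field component [12] involve the kernels

$$
\begin{aligned}
I&=\tfrac16G^2+\tfrac16 I\circ G^2,\qquad K=2(\mathbb 1+I)\circ(\phi G),\\
D&=12I+4(\mathbb 1+I)\circ(\phi G\phi)\circ(\mathbb 1+I).
\end{aligned}\tag{5}
$$

With $M^2=-1+\frac12[\phi^2+F(t)]$, the equations read

$$
[\Box+M^2]\,G=-\mathbb 1+\Sigma\circ G,\qquad \Sigma=-\tfrac13\phi I\phi-\tfrac1{36}DG, \tag{6}
$$

$$
\ddot\phi+\Omega^2\phi+h+\tfrac16K(t)=0,\qquad \Omega^2=-1+\tfrac16[\phi^2+F(t)]. \tag{7}
$$

In the notation of Appendix B of Ref. [10], $D=12(I+P)$. Equation (7) is Eq. (5.1) of Ref. [12] with the tilt added. Defining $\kappa(t)=K(t)-2\phi F(t)$, it becomes

$$
\ddot\phi+V'(\phi)+\tfrac12F\phi+\tfrac16\kappa=0 . \tag{8}
$$

Thus $\kappa/6$ is the memory integral of the field equation. The exact theory obeys Eq. (8) with $\kappa=\langle(\varphi-\phi)^3\rangle$, so we call $\kappa/F^{3/2}$ the skewness.

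As verified in Appendix C, the equations conserve the energy density

$$
\begin{aligned}
e&=\tfrac12\dot\phi^2+\mathcal E+u,\qquad \mathcal E=\tfrac12\int_{\mathbf p}(\partial_t\partial_{t'}+\hat p^2)F(t,t',\mathbf p)\big|_{t'=t},\\
u&=-\tfrac12(\phi^2+F)+h\phi+\tfrac1{24}\big[(\phi^2+F)^2+D(t)\big].
\end{aligned}\tag{9}
$$

Initially $\kappa=0$ and $D=4\phi_0^2F_0+2F_0^2$, so that

$$
u(0)=V(\phi_0)+\tfrac12V''(\phi_0)F_0+\tfrac18F_0^2,\qquad \mathcal E(0)=\tfrac12\int_{\mathbf p}\nu_{\mathbf p}\big(\omega_{\mathbf p}+\hat p^2/\omega_{\mathbf p}\big). \tag{10}
$$

## III. Bounds on the NLO correlation functions

**Theorem 1.** *For every $\hbar\ge0$ and all initial data (2), Eqs. (5)–(7) have a unique solution for all $t\ge0$. It satisfies $F(t)\ge0$, $D(t)\ge0$ and*

$$
K(t)^2\le F(t)D(t), \tag{11}
$$

$$
|\kappa(t)|\le\sqrt6\,F(t)^{3/2}, \tag{12}
$$

$$
\mathcal E(t)\ge\frac\hbar2\int_{\mathbf p}|\hat p| . \tag{13}
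$$

*For thermal data and any $0<\bar m\le m_0$, it also satisfies*

$$
\mathcal E(t)+\tfrac12\bar m^2F(t)\ \ge\ \mathcal E(0)+\tfrac12m_0^2F_0\Big(1-\ln\frac{m_0^2}{\bar m^2}\Big). \tag{14}
$$

Appendix A gives a unique solution for short times. In this section we prove the inequalities on any interval where it exists. Appendix D then uses them to continue the solution to all times.

### A. A quantum model with random couplings

Fix a solution with $\hbar>0$, and regard its $\phi(t)$ and $\Omega^2(t)$ as given functions. Introduce $n$ lattice fields $\eta_i$ with momenta $\pi_i$. The number $n$ is auxiliary and unrelated to $N=1$. The fields start independently in the centered Gaussian state with covariance (2).

Let $C_{ijk}$ be independent centered Gaussian numbers of variance $2/n^2$, the same at every site. Define

$$
\begin{aligned}
X_i&=2\phi(t)\,\eta_i+\sum_{j,k}C_{ijk}\eta_j\eta_k,\\
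H_0&=\frac12\int_{\mathbf x}\sum_i\big[\pi_i^2+(\nabla\eta_i)^2\big],\qquad
W(t)=\int_{\mathbf x}\sum_i\Big[\tfrac12\Omega^2(t)\eta_i^2+\tfrac1{24}X_i^2\Big].
\end{aligned}\tag{15}
$$

The fields evolve with $H_0$, except that the unitary kick $e^{-i\tau W(t)/\hbar}$ acts at the times $t=\tau,2\tau,\dots$. A kick leaves $\eta$ unchanged and shifts $\pi$ by a polynomial in $\eta$. The Heisenberg fields are therefore polynomials in $C$ and in the initial operators, with degrees independent of $n$. Perturbation theory terminates, and the limit $n\to\infty$ can be taken term by term.

Let an overline denote the average over $C$, and let $S=\frac1n\sum_i\eta_i(x)^2$. Appendices A and B show that, for $n\to\infty$ followed by $\tau\to0$,

$$
\begin{aligned}
\frac1n\sum_i\overline{\langle T_{\mathcal C}\,\eta_i\eta_i\rangle}&\to G,&
\frac1n\sum_i\overline{\langle T_{\mathcal C}\,X_i\eta_i\rangle}&\to K,&
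\frac1n\sum_i\overline{\langle T_{\mathcal C}\,X_iX_i\rangle}&\to D,\\
\overline{\langle S^2\rangle}&\to F(t)^2,&
\frac{\overline{\langle H_0\rangle}}{nV_3}&\to\mathcal E(t).
\end{aligned}\tag{16}
$$

Inequalities that hold in the model therefore pass to the NLO solution.

### B. Positivity and the skewness bound

The Cauchy–Schwarz inequality gives Eq. (11) and the positivity of $F(t)$ and $D(t)$. It also gives

$$
F(x,y)^2\le F(x,x)F(y,y),\qquad D^F(x,y)^2\le D^F(x,x)D^F(y,y). \tag{17}
$$

By Eq. (16), $\kappa$ is the limit of $\frac1n\overline{\langle\sum_{ijk} C_{ijk}\eta_i\eta_j\eta_k\rangle}$, with all fields at one point. These operators commute, so the cubic form can be bounded as a function on $\mathbb R^n$. Set

$$
Z_{\mathbf v}=\sum_{ijk}C_{ijk}v_iv_jv_k,\qquad \mathcal N=\max_{|\mathbf v|=1}Z_{\mathbf v}=\max_{|\mathbf v|=1}|Z_{\mathbf v}| .
$$

Hölder's inequality then yields

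$$
\frac1n\Big|\overline{\Big\langle\sum_{ijk} C_{ijk}\eta_i\eta_j\eta_k\Big\rangle}\Big|
\le\overline{\sqrt n\,\mathcal N\,\langle S^{3/2}\rangle}
\le\Big[\overline{(\sqrt n\,\mathcal N)^4}\Big]^{1/4}\Big[\overline{\langle S^2\rangle}\Big]^{3/4}. \tag{18}
$$

For unit vectors with $r=\mathbf v\cdot\mathbf v'$,

$$
\overline{(Z_{\mathbf v}-Z_{\mathbf v'})^2}=\frac4{n^2}(1-r^3)\le\frac{12}{n^2}(1-r).
$$

The right-hand side is the mean square increment of $\frac{\sqrt6}n\,\mathbf g\cdot\mathbf v$, where $\mathbf g$ is a standard Gaussian vector. The Sudakov–Fernique inequality [17] states that, of two centered Gaussian processes, the one with smaller mean square increments has the smaller expected maximum. Hence

$$
\overline{\mathcal N}\le\frac{\sqrt6}n\,\overline{|\mathbf g|}\le\sqrt{6/n}.
$$

As a function of the standardized couplings, $\sqrt n\,\mathcal N$ has Lipschitz constant $\sqrt{2/n}$. A function of standard Gaussians with Lipschitz constant $L$ deviates from its mean by more than $s$ with probability at most $2e^{-s^2/2L^2}$ [17]. The first factor on the right of Eq. (18) is thus at most $\sqrt6+O(n^{-1/2})$. The second tends to $F^{3/2}$, which proves Eq. (12).

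### C. Energy of the fluctuations

Equation (13) is the zero-point bound on $H_0$.

For thermal data, let $H_{\bar m}=H_0+\frac12\bar m^2\int_{\mathbf x}\sum_i\eta_i^2$. Denote by $f(\bar m)$ its free energy at temperature $T$, per unit volume and component. At $T=0$ this is the ground-state energy.

The initial state is the Gibbs state of $H_{m_0}$, and for each $C$ the unitary evolution conserves its entropy. The Gibbs variational principle for $H_{\bar m}$ therefore gives, in the limit (16),

$$
\mathcal E(t)+\tfrac12\bar m^2F(t)-f(\bar m)\ \ge\ \mathcal E(0)+\tfrac12m_0^2F_0-f(m_0).
$$

The derivative $\partial f/\partial\bar m^2$ is half the thermal variance at mass $\bar m$. This variance is at most $(m_0^2/\bar m^2)F_0$. Indeed, $\omega\coth(\hbar\omega/2T)$ increases with $\omega$, and $(\hat p^2+m_0^2)/(\hat p^2+\bar m^2)\le m_0^2/\bar m^2$. Integration gives

$$
f(m_0)-f(\bar m)\le\tfrac12m_0^2F_0\ln(m_0^2/\bar m^2),
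$$

and Eq. (14) follows.

The case $\hbar=0$ is obtained as a limit, using the continuous dependence shown in Appendix A. We approximate the data by $\nu_{\mathbf p}+\hbar/2$, or by Eq. (3) in the thermal case, and let $\hbar\to0$.

## IV. Threshold for the decay of the false vacuum

### A. A two-phase bound on the energy

At each time we compare the solution with a random variable that takes only two values and has the same mean, variance and third cumulant. For $F>0$, let $\gamma=\kappa/F^{3/2}$ and

$$
\varphi_{1,2}=\phi+\sqrt F\,z_{1,2},\qquad z_{1,2}=\frac{\gamma\mp\sqrt{\gamma^2+4}}2,\qquad p_{1,2}=\frac12\Big(1\pm\frac\gamma{\sqrt{\gamma^2+4}}\Big).
$$

With the weights $p_j$, the variable $z$ has mean zero and variance one, and it satisfies $z^2=\gamma z+1$. By Eq. (12), both weights are at least

$$
p_*=\frac12\Big(1-\sqrt{\frac35}\Big)=0.1127\ldots \tag{19}
$$

For $F=0$ we set $\varphi_{1,2}=\phi$ and $p_{1,2}=\frac12$. Since $|z_j|<3$, the values $\varphi_j(t)$ are continuous in time. They start at $\phi_0\mp\sqrt{F_0}$.

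For any distribution with mean $\phi$ and variance $F$, the average of $V$ is the expression $u$ in Eq. (9), with $D$ replaced by the variance of $\varphi^2$. For our two-valued distribution,

$$
\varphi^2=\phi^2+F+\big(2\phi\sqrt F+\gamma F\big)z ,
$$

so this variance equals $K^2/F$. Equation (11) gives

$$
u(t)\ \ge\ p_1V(\varphi_1)+p_2V(\varphi_2). \tag{20}
$$

The NLO potential energy is thus at least that of a mixture of two phases, each of which occupies a fraction $p_*$ or more.

This leads to a simple confinement criterion. Write $y_j=\varphi_+-\varphi_j$, and let $U$ be a function with $U(y)\ge cy^2$ for all $y\le\ell$, where $c,\ell>0$. Suppose that both $y_j<\ell$ initially, and that at all times

$$
\sum_jp_jU(y_j)\le\epsilon<p_*c\,\ell^2 . \tag{21}
$$

If one of the $y_j$ reached $\ell$, the sum would be at least $p_*c\ell^2$ at the first such time. Neither does, and therefore

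$$
(\phi-\varphi_+)^2+F=\sum_jp_jy_j^2\le\epsilon/c\qquad\text{for all }t\ge0. \tag{22}
$$

We apply this twice, using

$$
V(\varphi_+-y)-V(\varphi_+)=y^2\Big(\tfrac12m_+^2-\tfrac16\varphi_+y+\tfrac1{24}y^2\Big). \tag{23}
$$

### B. General Gaussian initial conditions

Define the excess energy density

$$
\varepsilon=u(0)-V(\varphi_+)+\mathcal E(0)-\frac\hbar2\int_{\mathbf p}|\hat p| ,
$$

which Eq. (10) gives explicitly in terms of the initial data.

**Theorem 2.** *Let $\hbar\ge0$. If $\phi_0-\sqrt{F_0}>\varphi_b$ and $\varepsilon<p_*\Delta V$, then for all $t\ge0$*

$$
(\phi(t)-\varphi_+)^2+F(t)\le\frac{\varepsilon}{\Delta V}\,w^2 . \tag{24}
$$

*In particular, $|\phi(t)-\varphi_+|<0.34\,w$. The statement fails if $p_*$ is replaced by any number larger than one.*

*Proof.* Energy conservation and Eq. (13) give $u(t)-V(\varphi_+)\le\varepsilon$. Take $U(y)$ to be the function in Eq. (23). Its bracket decreases for $y\le2\varphi_+$, and $w\le\varphi_+$. Hence $U(y)\ge(\Delta V/w^2)\,y^2$ for $y\le w$. By Eq. (20), criterion (21) holds with $\epsilon=\varepsilon$, $\ell=w$ and $c=\Delta V/w^2$. This proves Eq. (24).

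For the last statement, choose $\phi_0>\varphi_+$ with $V(\phi_0)$ slightly above $V(\varphi_b)$. For $\hbar=0$ and $\nu_{\mathbf p}=0$ one has $F\equiv0$ and $\kappa\equiv0$. The mean field then follows the classical equation and passes $\varphi_-$ in finite time. By continuous dependence, it also does so for vacuum fluctuations at small $\lambda$, in both evolutions. The excess energy can be made arbitrarily close to $\Delta V$. ∎

### C. Vacuum and thermal initial conditions

Most of the energy of a thermal state sits in short-wavelength modes. Equation (14) shows that little of it can be released, which gives a criterion on the variance alone.

**Theorem 3.** *Let $\hbar\ge0$, and take thermal data at any $T\ge0$ with $\phi_0=\varphi_+$ and $m_0=m_+$. If*

$$
F_0\le\frac{m_+^4}{22\,\varphi_+^2}, \tag{25}
$$

*then for all $t\ge0$*

$$
(\phi(t)-\varphi_+)^2+F(t)\le7F_0 . \tag{26}
$$

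*Proof.* Set $\bar m^2=m_+^2/5$. Energy conservation and Eqs. (10) and (14) give

$$
u(t)-V(\varphi_+)-\tfrac12\bar m^2F(t)\le\tfrac12m_+^2F_0\ln5+\tfrac18F_0^2\le0.81\,m_+^2F_0\equiv\epsilon .
$$

The second inequality uses $m_+^2/\varphi_+^2\le\frac13$, which implies $F_0\le m_+^2/66$.

Since $F\le\sum_jp_jy_j^2$, Eq. (20) bounds the left-hand side from below by $\sum_jp_jU(y_j)$, where

$$
U(y)=y^2\Big(\tfrac25m_+^2-\tfrac16\varphi_+y+\tfrac1{24}y^2\Big).
$$

For $y\le\ell=8m_+^2/(5\varphi_+)$ we have $U(y)\ge cy^2$ with $c=\frac2{15}m_+^2$. Initially $|y_j|=\sqrt{F_0}<\ell$. Moreover,

$$
\epsilon<0.037\,\frac{m_+^6}{\varphi_+^2}<\frac{128}{375}\,p_*\,\frac{m_+^6}{\varphi_+^2}=p_*c\,\ell^2 .
$$

Equation (22) applies with $\epsilon/c=6.075\,F_0$. ∎

The equation $V'(\varphi_+-w)=0$ implies $w>2m_+^2/\varphi_+$. Equation (26) therefore keeps the mean field within $0.3\,w$ of the false vacuum.

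The scale in Eq. (25) is the natural one. Near the largest allowed tilt, a static variance $F\simeq m_+^4/\varphi_+^2$ already removes the metastable zero of the Hartree force $V'(\phi)+\frac12F\phi$.

## V. Comparison with the Euclidean rate and with simulations

### A. The decay rate at weak coupling

Take the vacuum data $\nu_{\mathbf p}=\lambda/2$ with $\phi_0=\varphi_+$ and $m_0=m_+$. Then $F_0\le\lambda/(2m_+a^3)$, so Theorem 3 covers the quantum evolution for small $\lambda$.

For the classical-statistical evolution of the same data,

$$
\varepsilon=\frac\lambda2\int_{\mathbf p}\omega_{\mathbf p}+\frac18F_0^2=O(\lambda),
$$

so Theorem 2 applies. For each $h$ and $a$ there is thus a $\lambda_0>0$, independent of the volume, below which both evolutions stay within $O(\sqrt\lambda)$ of $\varphi_+$ forever.

Reference [10] extracts a time-dependent rate $\Gamma_\phi$ from the order parameter through

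$$
\frac{\phi(t)-\varphi_-}{\varphi_+-\varphi_-}\simeq\exp\Big[-\frac{4\pi}3v_w^3\int_0^tdt'\,\frac{\Gamma_\phi(t')}{V_3}(t-t')^3\Big],
$$

where $v_w>0$ is the wall velocity. Any nonnegative rate that does not vanish identically drives the right-hand side to zero. Under the hypotheses of either theorem, the left-hand side stays bounded away from zero. The NLO rate is therefore zero, whereas the bounce predicts a positive rate for every $h>0$.

Equation (12) suggests a physical reading. A state in which bubbles fill a fraction $p$ of space, with negligible fluctuations inside each phase, has skewness of magnitude $(1-2p)/\sqrt{p(1-p)}$. This exceeds $\sqrt6$ for $0<p<p_*$. Nucleation passes through exactly these dilute states, which the NLO equations cannot represent.

### B. The threshold seen in simulations

Appendix D of Ref. [10] considers $h=0.9$, $\phi_0=1.65$ and occupancy $n_0$ for $|\mathbf p|<1$. The classical-statistical NLO transition time is reported to diverge near $\lambda n_0\approx0.9$. Theorem 2 shows that a permanent threshold of this kind must exist at weak coupling, however long the simulation runs.

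For a rough comparison, we take $m_0=m_+$, neglect the vacuum contribution and replace the mode sum by an integral. Then $\varphi_+\simeq1.654$, $m_+^2\simeq0.367$, $\Delta V\simeq0.0141$ and $\varepsilon\simeq0.0164\,\lambda n_0$. The theorem excludes a transition for $\lambda n_0\lesssim0.09$. The reported divergence corresponds to $\varepsilon\simeq0.015$, close to the barrier height.

The quantum simulations of Ref. [10] have $\lambda/(ma)^2=7.5$ or $10$ in the original units and lie outside our hypotheses. Our results do not contradict them. They show that the transitions found there are not a continuation of weak-coupling vacuum decay.

### C. A quantum transition that is absent at NLO

A standard example confirms that the trapping comes from the truncation. Take $h=0$, a fixed lattice, the vacuum data above and $\lambda\to0$.

By the harmonic approximation [18], the two lowest exact eigenstates approach the even and odd combinations of the Gaussian vacua in the two wells. Their splitting $\Delta E$ is positive, because the ground state is nondegenerate. At $t=\pi\hbar/\Delta E$, the exact mean field is therefore $-\varphi_++o(1)$.

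In the full classical-statistical ensemble, the conserved energy lies below the barrier with probability $1-o(1)$. The mean field then remains $\varphi_++o(1)$ at all times. Quantum corrections thus do produce a transition that classical-statistical dynamics misses, but by Theorem 3 the quantum NLO evolution misses it as well.

## VI. Conclusions and outlook

We have replaced the finite-time observation of a threshold in Ref. [10] by a statement for all times, and shown that the quantum NLO evolution has a threshold too. The smallest excess energy density that allows a transition lies between $0.1127\,\Delta V$ and $\Delta V$, for every tilt. Vacuum and thermal states that satisfy Eq. (25) never decay. The NLO equations also have global solutions for all initial data (2), at any coupling.

The results concern homogeneous mean fields on a lattice with bare parameters. Since Eq. (25) restricts the unsubtracted variance, it does not cover the renormalized continuum limit. We have not determined the exact threshold, and we make no claim about higher orders in $1/N$.

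Describing nucleation requires an approximation that admits large skewness. Ensembles of inhomogeneous mean fields, proposed for defects in Refs. [13,14], and self-consistent expansions around the bounce [19] are natural candidates.

## Appendix A: Integral form of the evolution equations

Let $G_{\rm fr}$ solve $\Box G_{\rm fr}=-\mathbb 1$ with the data (2), and set $\mathcal S=M^2\mathbb 1-\Sigma$. Iterating Eqs. (5) and (6) gives

$$
I=\sum_{k\ge1}(G^2/6)^{\circ k},\qquad G=G_{\rm fr}+G_{\rm fr}\circ\mathcal T\circ G_{\rm fr},\qquad \mathcal T=\mathcal S+\mathcal S\circ G_{\rm fr}\circ\mathcal S+\cdots . \tag{A1}
$$

Equation (7) integrates to $\phi(t)=\phi_0-\int_0^tds\,(t-s)\,[\Omega^2\phi+h+K/6](s)$.

We allow the time integrals in Eq. (4) to use a measure $\mu$. It is either $dt$ or the comb $\mu_\tau$, which has weight $\tau\le1$ at $\tau,2\tau,\dots$. Equation (4) remains valid for the comb, because spectral components vanish at equal times.

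The spectral part of a $k$-fold convolution is one time-ordered integral. The statistical part is a sum of $k$ terms, each with one statistical factor between two time-ordered chains. For bounded kernels on a bounded time interval, both parts are therefore bounded by $b^k/(k-1)!$, with $b$ independent of $\tau$.

It follows that $I$, $K$, $D$ and $\mathcal T$ are locally Lipschitz functions of $Y=(\phi,F,\rho)$ in the supremum norm. Their values at $(x,y)$ involve only times up to $\max(x^0,y^0)$.

The system thus has the form $Y=\mathcal A(Y)$. Let $\|\cdot\|_t$ be the supremum over times up to $t$. The outer integrations in Eq. (A1) and in the equation for $\phi$ give

$$
\|\mathcal A(Y)-\mathcal A(Y')\|_t\le L\int_{[0,t)}d\mu(s)\,\|Y-Y'\|_s \tag{A2}
$$

on bounded sets, with $L$ independent of $\tau$. Picard iteration yields a unique local solution, which can be continued as long as $Y$ stays bounded. Gronwall's inequality yields continuous dependence on $\hbar$, $\phi_0$ and $\nu_{\mathbf p}$.

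Now fix a solution for $\mu=dt$ on a compact time interval. Let $G_\tau$ solve Eq. (A1) on the comb, with the same $\phi$ and $\Omega^2$ and with

$$
M_\tau^2=\Omega^2+\tfrac13\big[\phi^2+F_\tau(t)\big]. \tag{A3}
$$

This is an explicit recursion over the kicks. The original $G$ satisfies the comb equation up to an error that vanishes uniformly as $\tau\to0$, since each term becomes a Riemann sum of a continuous integrand. Equation (A2) and Gronwall's inequality then give $G_\tau\to G$ uniformly. The same follows for $K_\tau$, $D_\tau$ and $\mathcal T_\tau$.

Finally, $\partial_{x^0}\partial_{y^0}$ acts on the statistical part of Eq. (A1) only through the outer factors $G_{\rm fr}$. Each limit of integration that depends on $x^0$ or $y^0$ comes with a factor $\rho_{\rm fr}$ that vanishes there. Hence $\mathcal E_\tau(t)\to\mathcal E(t)$ along any sequence of combs that avoids $t$.

## Appendix B: The limit of many auxiliary fields

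We show that the correlators in Eq. (16) tend to $G_\tau$, $K_\tau$ and $D_\tau$ as $n\to\infty$. The counting is the familiar melonic one [20], which we give in full for this model.

Multiply $W$ by a parameter $g$. The correlators are polynomials in $g$, with coefficients given by Feynman diagrams on the closed time path with the measure $\mu_\tau$. The diagrams have the following elements:

- Solid lines stand for $G_{\rm fr}$, and $\Omega^2$ is a two-valent vertex on them.
- The interaction $X_i^2/24$ is a dashed line $\frac1{12}\mathbb 1$ that joins two half vertices.
- A half vertex is either the two-valent factor $2\phi$ or a tensor $C_{ijk}$. The first slot of the tensor carries the dashed line. An external $X_i$ is also a half vertex.

Vacuum components cancel by unitarity. Joining the two external legs at a marked point therefore gives a connected closed graph. The three slots are distinguishable and the graph is rooted, so no further symmetry factors arise.

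Consider a diagram with $2k$ tensors. The average over $C$ groups them into $k$ pairs and identifies the indices of each pair slot by slot. The lines then close into $q$ index loops, and the diagram scales as $n^{q-2k-1}$.

Form a bipartite graph whose nodes are the $k$ pairs and the $q$ loops. Join each pair to the loop through each of its three slots. This graph is connected and has $3k$ edges, so $k+q-1\le3k$. Thus $q\le2k+1$, with equality exactly when the graph is a tree. Only trees survive as $n\to\infty$.

Removing a pair from such a tree leaves three parts, one for each slot. One part contains the marked point. Each of the other two runs from a slot of one tensor to the same slot of its partner, and is itself a leading two-point diagram.

The leading diagrams are therefore chains with two kinds of insertion. We drop the subscript $\tau$ and set $g=1$ in the formulas.

1. A pair traversed through its first slot inserts $2G^2$ between dashed lines or external $X$'s.
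2. A pair traversed through its second or third slot inserts $2\cdot2\,G\,\mathcal D$ between solid lines. Here $\mathcal D=\frac1{12}\mathbb 1+\frac1{144}D$ is the full dashed line.

A stretch of dashed lines with insertions of the first kind sums to $\frac1{12}(\mathbb 1+I)$. When it lies between solid lines, it ends on two factors $2\phi$. The total insertion between solid lines is thus

$$
\Omega^2\mathbb 1+\tfrac13\phi(\mathbb 1+I)\phi+\tfrac13F\,\mathbb 1+\tfrac1{36}DG .
$$

This equals $\mathcal S$ with the mass (A3), so $G$ obeys Eq. (A1).

The chains from $X$ to $\eta$ sum to $(\mathbb 1+I)\circ2\phi G$. The chains from $X$ to $X$ sum to $12I$ if they contain no solid line, and to $(\mathbb 1+I)\circ4\phi G\phi\circ(\mathbb 1+I)$ otherwise. These are the expressions for $K$ and $D$ in Eq. (5).

The identities hold order by order in $g$. Both sides are polynomials, since the series (A1) terminate on a finite comb. They therefore hold at $g=1$. Time derivatives between kicks commute with the limit, because the sums of diagrams are finite.

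For $\overline{\langle S^2\rangle}$, the prefactor is $n^{-2}$ and there are two marked points. If lines or pairings connect them, the same counting gives $O(1/n)$. The remaining diagrams factorize and give $F_\tau(t)^2$. Together with Appendix A, this proves Eq. (16).

## Appendix C: Energy conservation

Write $\partial_2A=\partial_{y^0}A^F(x,y)|_{y=x}$. By symmetry, $\partial_2G=\frac12\dot F$ and $\partial_2D=\frac12\dot D$. Equation (6) and homogeneity give

$$
\dot{\mathcal E}=-\tfrac12M^2\dot F+\partial_2(\Sigma\circ G). \tag{C1}
$$

Convolving $D$ from the right with $\mathbb 1-\frac16G^2$, the inverse of $\mathbb 1+I$, gives

$$
D=2G^2+\tfrac16D\circ G^2+2K\phi . \tag{C2}
$$

Equation (4), the symmetry of $F$ and the antisymmetry of $\rho$ imply

$$
\partial_2G^2=F\dot F,\qquad \partial_2(D\circ G^2)=2\,\partial_2[(DG)\circ G],\qquad \partial_2K=\phi\dot F+2\,\partial_2(I\circ\phi G).
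$$

Applying $\frac1{12}\partial_2$ to Eq. (C2) therefore yields

$$
\tfrac1{24}\dot D=\tfrac16(\phi^2+F)\dot F+\tfrac16\dot\phi K-\partial_2(\Sigma\circ G).
$$

We add this and Eq. (C1) to the derivative of the remaining terms in Eq. (9). The memory terms cancel, as do all terms containing $\dot F$. What remains is

$$
\dot e=\dot\phi\,\big(\ddot\phi+\Omega^2\phi+h+\tfrac16K\big)=0 .
$$

## Appendix D: Existence for all times

Suppose that the solution exists on $[0,t_*)$ with $t_*$ finite. Since $u\le e$ and $D(t)\ge0$, Eq. (9) bounds $\phi$, $F(t)$ and $D(t)$. Equation (17) then bounds $F(x,y)$ and $D^F(x,y)$. By Appendix A, it remains to bound $\rho$.

Let $*$ denote the convolution over $y^0<z^0<x^0$. The spectral components obey

$$
\begin{aligned}
I^\rho&=\tfrac13F\rho-\tfrac13I^\rho*(F\rho),&
D^\rho&=12I^\rho+4(1-I^\rho)*(\phi\rho\phi)*(1-I^\rho),\\
\Sigma^\rho&=-\tfrac13\phi I^\rho\phi-\tfrac1{36}(D^F\rho+D^\rho F),&
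\rho&=\rho_{\rm fr}-\rho_{\rm fr}*(M^2\rho+\Sigma^\rho*\rho).
\end{aligned}\tag{D1}
$$

For $t_1<t_*$ and $\alpha>0$, introduce the norm

$$
\|A\|=\int_0^{t_1}ds\,e^{-\alpha s}\sup_{x^0-y^0=s,\ x^0\le t_1}\int_{\mathbf y}|A(x,y)| ,
$$

which is submultiplicative under $*$. On a finite lattice $\int_{\mathbf y}|\rho_{\rm fr}|\le c_1s$, so $\|\rho_{\rm fr}\|\le c_1/\alpha^2$.

By the first three equations in (D1), there is an $r>0$ such that $\|\rho\|\le r$ implies $\|\Sigma^\rho\|\le1$. It depends only on the bounds for $\phi$, $F$ and $D^F$. The fourth equation then gives $\|\rho\|\le c_2/\alpha^2$, with $c_2$ independent of $\alpha$ and $t_1$.

Choose $\alpha$ so that $c_2/\alpha^2\le r/2$. The norm $\|\rho\|$ is continuous in $t_1$ and vanishes at $t_1=0$, so it never exceeds $r/2$. Inserting this into the fourth equation gives

$$
\int_{\mathbf y}|\rho(x,y)|\le c_3\,t_*\,e^{\alpha t_*}
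$$

on $[0,t_*)$. The solution therefore continues beyond $t_*$, which completes the proof of Theorem 1.
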